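\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CM{\mathbb{C}}
\def\PM{\mathbb{P}}
\def\OC{\mathcal{O}}
\def\SG{\mathfrak{S}}
\def\G{\Gamma}
\def\slv{{\mathrm{SL}}}
\def\Disc{\mathrm{Disc}}
\newcommand{\hyp}[1]{\begin{center}\fbox{\parbox{0.85\textwidth}{{\bf Hypothesis.} {\it #1}}}\end{center}}

\title[Reflection groups and K3 surfaces in all ranks]{Complex reflection groups and K3 surfaces:\\ the classification in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal surface defined by fundamental invariants of an irreducible complex reflection group $W$ of any rank. We determine when the quotient of $X$ by the derived subgroup of $W$ is a K3 surface with ADE singularities. We do the same for the subgroup of elements of determinant $1$, outside one explicit degenerate situation which requires reflections of order at least $4$. Besides the cases found by Bonnaf\'e and Sarti in rank $4$ and by Bonnaf\'e in type $E_6$, the list contains three cases in type $E_8$, and symmetric and imprimitive groups of rank up to $16$. The main tool is a numerical criterion which produces Calabi--Yau quotients and is valid in any dimension.
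\end{abstract}

\maketitle

\section{Introduction}

This paper is about K3 surfaces built from the invariants of complex reflection groups. The first examples are due to Barth and Sarti~\cite{BaS}. Bonnaf\'e and Sarti~\cite[Theorem~5.4]{BS1} extended them as follows. They gave a list of pairs $(W,d)$, with $W \subset \mathbf{GL}(V)$ of rank $4$ and generated by reflections of order $2$. They proved that, if a fundamental invariant of degree $d$ defines a surface with ADE singularities, then the quotient of this surface by the derived subgroup $W'$, or by $W^\slv=W\cap\mathbf{SL}(V)$, is a K3 surface with ADE singularities. Several of these quotients are studied in~\cite{BS2}. Bonnaf\'e~\cite{B2} then found two more cases, for the Weyl group of type $E_6$. To our knowledge, no other group of rank greater than $4$ has been considered from this point of view. Our aim is to find all the cases.

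More precisely, split a family of fundamental invariants of $W$ into two parts. The first part defines a complete intersection $X\subset\PM(V)$, which we call a {\it fundamental variety}. The degrees of the second part are its {\it free degrees}; a surface has three of them. Let $\G$ be $W'$ or $W^\slv$. The {\it type} of $X/\G$ consists of $W$, $\G$ and the free degrees.

One situation has to be set aside. A type of surfaces is called {\it cyclic} if $W=G(m,e,n)$, $\G=W^\slv$, $e$ is a proper divisor of $\gcd(m,n)$, the integer $m/\gcd(m,n)$ is even, and $mn/e$ is not a free degree. This never happens if $\G=W'$, or if $W$ is generated by reflections of order $2$. In a cyclic type, $X/\G$ is merely a general cyclic cover of a weighted plane, and K3 surfaces occur in unbounded rank (Remark~\ref{rem:cyclic}); we do not tabulate them. Our main result is:

\begin{theorem}\label{theo:main}
Let $W$ be an irreducible complex reflection group, let $\G$ be $W'$ or $W^\slv$, and fix a type of surfaces which is not cyclic.
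\begin{itemize}
\item[(a)] If the type is not in Table~\ref{t1} or Table~\ref{t2}, there is no normal $X$ of this type such that $X/\G$ is a K3 surface with ADE singularities.
\item[(b)] If the type is in one of these tables, then the general $X$ of this type is normal, and $X/\G$ is a K3 surface with ADE singularities.
\item[(c)] If the type is in one of these tables and $X$ is any normal surface of this type, then $X/\G$ is a K3 surface with ADE singularities if and only if it has rational singularities. This holds in particular if $X$ has only ADE singularities.
\end{itemize}
\end{theorem}

Theorem~\ref{theo:main} goes beyond~\cite{BS1} and~\cite{B2} in three ways:
\begin{itemize}
\item[-] It gives a necessary and sufficient condition, in every rank and for reflections of any order. There are three new types for $E_8$ and twelve for symmetric groups, and the list stops in rank $16$. Even in rank $4$ it contains $G(3,1,4)$ with an invariant of degree $12$, a kind of example that was not expected in~\cite[\S5.3]{BS1}.
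\item[-] The surface $X$ is only assumed to be normal. This matters: the two K3 surfaces attached to $\SG_{16}$ come from surfaces $X$ whose singularities are not ADE (Remark~\ref{rem:16}).
\item[-] The triviality of the canonical class is decided by one formula, valid in any dimension (Theorem~\ref{theo:cy}). When $X$ has ADE singularities, no study of the singular points of $X/\G$ is then needed.
\end{itemize}
For primitive groups we also prove a birational criterion (Theorem~\ref{theo:bir}). It shows, for instance, that the pencil of octics invariant under $G_{29}$ gives K3 surfaces too.

The description of $X/\G$ by equations in a weighted projective space is taken from~\cite{BS1}. Another test for a quotient surface to be K3 is given by Smith~\cite{Sm}, and Rains~\cite{Ra} obtains Calabi--Yau quotients of abelian varieties by the same kind of subgroups. For the primitive groups treated in~\cite{BS1,B2}, we quote the existence of a smooth $X$, which was established partly by computer. The computations of this paper can be checked by hand.

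Section~\ref{sec:not} recalls facts on singularities, and Section~\ref{sec:refl} contains the results valid in any dimension. Section~\ref{sec:k3} gives the classification, up to an existence statement proved in Section~\ref{sec:sing}. Section~\ref{sec:bir} contains the birational criterion. Two appendices deal with double covers and with the arithmetic of the weights.

\section{Notation, preliminaries}\label{sec:not}

We work over $\CM$. A squarefree polynomial is non-zero by convention, and $\langle a,b,\dots\rangle$ is the additive monoid generated by $a,b,\dots$. For positive integers $N$ and $q$, we set
$$\theta_N(q)=\begin{cases} q & \text{if $q$ divides $N$,}\\ \lceil q/2\rceil & \text{otherwise.}\end{cases}$$

A {\it Calabi--Yau variety} is a normal projective variety $Y$ with canonical singularities such that $K_Y\sim 0$ and $H^i(Y,\OC_Y)=0$ for $0<i<\dim Y$. In dimension $2$, this means a K3 surface with ADE singularities. We use three standard facts.
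\begin{itemize}
\item[(S1)] ADE singularities are rational, and a finite quotient of a variety with rational singularities has rational singularities~\cite[Proposition~5.13]{KM}.
\item[(S2)] If $Y$ is normal and $K_Y$ is Cartier, then the singularities of $Y$ are rational if and only if they are canonical~\cite[Corollary~5.24]{KM}.
\item[(S3)] In a flat projective family, being normal and having rational singularities are open conditions on the fibre (see~\cite{El} for the latter).
\end{itemize}

Let $x,y,z$ have coprime weights $a,b,c$, let $D\in\CM[x,y,z]$ be homogeneous of weight $2N$, and let
$$Y_D=\{j^2=D\}\subset\PM(a,b,c,N).$$
We say that $D$ is {\it simple} at $P\in\CM^3\setminus\{0\}$ if, on a slice through $P$ transverse to the $\CM^\times$-orbit, the curve $D=0$ is empty, smooth, or has an ADE singularity. Then $Y_D$ is, above $[P]$, a cyclic quotient of a surface with ADE singularities~\cite[III.7]{BPV}, so its singularities there are rational. Recall that a reduced plane curve singularity is ADE if it has multiplicity $2$, or multiplicity $3$ and at least two tangents~\cite[II.8]{BPV}.

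If $p$ divides $b$, $c$ and $N$, then $D$ is a polynomial in $x^p,y,z$, and taking $x^p$ as a variable does not change $Y_D$. So, at any given point, simplicity may be tested in the variables $(x^p,y,z)$ instead. The same applies to $y$ and $z$.

\section{Reflection groups}\label{sec:refl}

\hyp{From now on, $W\subset\mathbf{GL}(V)$ is a non-trivial complex reflection group, $\G$ is $W'$ or $W^\slv$, $X$ is a fundamental variety of dimension $k\ge 2$, and $Y=X/\G$.}

\subsection{Invariants}
We refer to~\cite{LT} and~\cite[\S3]{BS1} for the invariant theory of $W$, $W'$ and $W^\slv$. Let $R$ be the homogeneous coordinate ring of $X$. Then $R^W$ is a polynomial ring $\CM[x_0,\dots,x_k]$, graded by the free degrees, and restriction is a surjective homomorphism
$$\rho:\CM[V]^W\longrightarrow\CM[x_0,\dots,x_k].$$
The graded homomorphisms between these two algebras form an affine space $\Lambda$. The surjective ones form a dense open subset $\Lambda^\circ$, and each of them defines a fundamental variety with the given free degrees. The word {\it general} refers to this irreducible parameter space.

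\subsection{Reflecting hyperplanes}
Let $\Disc=\prod_H\alpha_H^{e_H}\in\CM[V]^W$ be the discriminant. Here $H=\ker\alpha_H$ runs over the reflecting hyperplanes and $e_H$ is the order of the pointwise stabilizer of $H$.

\begin{lemma}\label{lem:normal}
The variety $X$ is normal if and only if $\rho(\Disc)$ is squarefree. If $X$ is normal and $W$ is irreducible, then the gcd of the free degrees is the gcd of all the degrees.
\end{lemma}

\begin{proof}
Let $\pi:V\to V/W$ be the quotient map, let $S=\operatorname{Spec}R^W$ and let $\hat X=\pi^{-1}(S)$. As $X$ is a complete intersection, it is normal if and only if $\hat X$ is smooth in codimension $1$. Moreover, $\hat X$ is smooth at $v$ if and only if $S$ is transverse to the image of $d_v\pi$.

Near $v$, the map $\pi$ is the quotient by the stabilizer $W_v$, which is a reflection group. So the image of $d_v\pi$ is the tangent space to the smooth germ $\Sigma=\pi(V^{W_v})$, whose codimension is the rank of $W_v$. If the hypersurface $\Disc=0$ is smooth at $\pi(v)$, then this rank is $1$, because a Galois cover branched along a smooth germ has a group generated by one reflection.

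Let $E$ be a component of $S\cap\{\Disc=0\}$ and let $v$ lie above a general point of $E$, so that $E\subset\Sigma$ locally. If $S$ is transverse to $\Sigma$, then $\Sigma$ has codimension $1$ and $\rho(\Disc)$ vanishes to order $1$ along $E$. Conversely, if this order is $1$, then $W_v$ has rank $1$ and $S$ is transverse to $\Sigma$. This proves the first statement.

Let $\zeta$ be a root of unity whose order is the gcd of the free degrees. It acts trivially on $S$, so $\hat X$ lies in the union of the $\zeta$-eigenspaces of the elements of $W$. If $X$ is normal, it is irreducible, so $\hat X$ lies in one of them. If $W$ is irreducible, then $\hat X$ spans $V$. Hence $\zeta\,\mathrm{Id}_V\in W$, and the order of $\zeta$ divides all the degrees.
\end{proof}

\subsection{The canonical class}

\begin{pro}\label{pro:type}
\begin{itemize}
\item[(a)] If $X$ is normal, then $Y$ is a Calabi--Yau variety if and only if $K_Y\sim0$ and $Y$ has rational singularities.
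\item[(b)] For normal surfaces $X$, the triviality of $K_Y$ depends only on the type.
\item[(c)] For surfaces, the set of $\rho\in\Lambda^\circ$ such that $X$ is normal and $Y$ is a K3 surface with ADE singularities is open.
\end{itemize}
\end{pro}

\begin{proof}
We have $H^i(Y,\OC_Y)=H^i(X,\OC_X)^\G=0$ for $0<i<k$. So (a) follows from (S2).

The equations of $X$ form a regular sequence of invariants, so the Hilbert series of $R^\G$ depends only on the type. The sheaf $\OC_X(|W|)$ descends to an ample line bundle $L$ on $Y$. For large $i$, Riemann--Roch gives
$$\dim R^\G_{i|W|}=\tfrac12L^2\,i^2-\tfrac12(K_Y\cdot L)\,i+1+h^0(K_Y).$$
So $K_Y\cdot L$ and $h^0(K_Y)$ depend only on the type. Since $K_Y\sim0$ if and only if $K_Y\cdot L=0$ and $h^0(K_Y)\neq0$, we get (b).

The Hilbert series being constant, $X$ and $Y$ vary in flat families over $\Lambda^\circ$. So (c) follows from (a), (b) and (S3).
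\end{proof}

\begin{theorem}\label{theo:cy}
Assume that all the reflections of $W$ have order $2$ and that $X$ is normal. Write the free degrees as $ga_0,\dots,ga_k$ with $\gcd(a_0,\dots,a_k)=1$, write the number of reflections as $gN$, and let $q_i=\gcd(a_l:l\neq i)$. Then $X/W^\slv$ has trivial canonical class if and only if $N$ is an integer and
\begin{equation}\tag{K}
N=\sum_{i=0}^k\theta_N(q_i)\,a_i.
\end{equation}
If this holds and $X$ has rational singularities, then $X/W^\slv$ is a Calabi--Yau variety.
\end{theorem}

\begin{proof}
We have $\CM[V]^{W^\slv}=\CM[V]^W[j]$, where $j=\prod_H\alpha_H$ has degree $gN$ and $j^2=\Disc$. If $N$ is not an integer, then the $g$-th Veronese subring of $R^{W^\slv}$ is $R^W$. So $X/W^\slv$ is a weighted projective space, whose canonical class is not trivial. Otherwise, $X/W^\slv$ is the hypersurface $j^2=\rho(\Disc)$ in $\PM(a_0,\dots,a_k,N)$, and we apply Lemmas~\ref{lem:normal} and~\ref{lem:double}(a). The last statement follows from (S1) and Proposition~\ref{pro:type}(a).
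\end{proof}

\section{Invariant K3 surfaces}\label{sec:k3}

\hyp{Until the end of Section~\ref{sec:bir}, $W$ is irreducible of rank at least $4$, and $X$ is a surface. (In rank $3$, $X$ is the plane and $Y$ is rational.)}

\subsection{Classification}
We say that a type is a {\it K3 type} if the open set of Proposition~\ref{pro:type}(c) is not empty. By Proposition~\ref{pro:type} and (S1), Theorem~\ref{theo:main} amounts to the following statement.

\begin{theorem}\label{theo:list}
The non-cyclic K3 types are exactly those of Tables~\ref{t1} and~\ref{t2}.
\end{theorem}

\begin{table}[ht]
$$\begin{array}{|c|l||c|l|}
\hline
W&\text{free degrees}&W&\text{free degrees}\\
\hline
G_{28}&(2,6,12),\ (2,8,12)&\SG_5&(2,3,5)\\
G_{29}&(8,12,20)&\SG_6&(2,3,6),\ (4,5,6)\\
G_{30}&(2,20,30)&\SG_7&(3,4,6)\\
G_{31}&(8,12,24)&\SG_8&(3,6,8),\ (6,7,8)\\
\mathrm W(E_6)&(2,9,12),\ (5,9,12)&\SG_9&(3,6,8),\ (3,8,9),\ (4,6,9),\ (6,7,9)\\
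\mathrm W(E_8)&(8,20,30),\ (14,20,30),&\SG_{10}&(6,9,10)\\
&(18,20,24)&\SG_{16}&(10,15,16),\ (12,15,16)\\
\hline
\end{array}$$
\caption{K3 types for exceptional and symmetric groups ($\G=W'$ or $W^\slv$)}\label{t1}
\end{table}

\begin{table}[ht]
$$\begin{array}{|l|c|c|l|}
\hline
&n&\delta&(a,b)\text{ or }(a,b,c)\\
\hline
\G=W',&4&2&(1,2),\ (1,3)\\
\text{free degrees }(ma,mb,mn/e)&4&4&(2,3)\\
&5&1&(1,4),\ (2,3)\\
&6&1&(2,3),\ (4,5)\\
&8&1&(6,7)\\
&9&1&(3,8),\ (4,6)\\
&9&3&(6,8)\\
&10&1&(6,9)\\
&16&1&(10,15),\ (12,15)\\
\hline
\G=W^\slv,\ m/e\text{ even},\ m/\delta\text{ odd},&4&2&(1,2),\ (1,3)\\
\text{free degrees }(ma,mb,mn/e)&4&4&(2,3)\\
&6&2&(2,3),\ (2,5)\\
&6&6&(4,5)\\
\hline
\G=W',\ e=1,&4&1&(1,2,3)\\
\text{free degrees }(ma,mb,mc)&7&1&(3,4,6)\\
&9&1&(3,6,8)\\
\hline
\end{array}$$
\caption{K3 types for $W=G(m,e,n)$, where $m\ge2$ and $\delta=\gcd(m,n)$. If $m/e$ is odd, then $W^\slv=W'$.}\label{t2}
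\end{table}

In this section we show that every non-cyclic K3 type is in the tables, and that $K_Y\sim0$ for the types in the tables when $X$ is normal. Most of the time, $Y$ will be a surface $Y_D$. We then rename its weights $a,b,c$ as $u,v,w$, in such a way that
$$p=\gcd(v,w)\ \ge\ q=\gcd(u,w)\ \ge\ r=\gcd(u,v).$$
By Lemma~\ref{lem:double}, $K_Y$ is trivial if and only if (K) holds, that is, $N=\theta_N(p)u+\theta_N(q)v+\theta_N(r)w$. If $Y$ is a K3 surface with ADE singularities, then moreover
\begin{equation}\tag{R}
pu\le2(qv+rw).
\end{equation}

\subsection{Exceptional groups}\label{sub:exc}
If $W$ is $G_{32}$, $G_{33}$ or $\mathrm W(E_7)$, then $W$ is generated by $W'$ and its centre, so $Y=X/W$ is rational. For the other groups, Lemma~\ref{lem:normal} shows that the integer $g$ of Theorem~\ref{theo:cy} is the gcd of all the degrees. Testing (K) on the coprime triples gives:
$$\begin{array}{c|l|c|l}
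W&\text{degrees divided by }g&N&\text{solutions of (K)}\\
\hline
G_{28}&1,3,4,6&12&(1,3,6),\ (1,4,6)\\
G_{29}&1,2,3,5&10&(2,3,5)\\
G_{30}&1,6,10,15&30&(1,10,15)\\
G_{31}&2,3,5,6&15&(2,3,6)\\
G_{34}&1,2,3,4,5,7&21&\text{none}\\
\mathrm W(E_6)&2,5,6,8,9,12&36&(2,9,12),\ (5,9,12)\\
\mathrm W(E_8)&1,4,6,7,9,10,12,15&60&(4,10,15),\ (7,10,15),\ (9,10,12),\\
&&&(4,9,12),\ (6,7,12)
\end{array}$$
Here $W'=W^\slv$, except for $G_{28}$. For $G_{28}'$ and $X$ of degree $d$, we have $h^0(K_Y)=\dim\CM[V]^{W'}_{d-4}$. This is $0$ for $d=2$ and $3$ for $d=12$. For $d=6$ or $8$, there is a smooth $X$ by~\cite[(6.2)]{Sa}, so the type is a K3 type by~\cite[Theorem~5.4]{BS1}.

For $E_8$, we use the identification of $V/W$ with the base of the semiuniversal deformation of the singularity $E_8$ (see~\cite{Sl,Sh}). There are fundamental invariants $f_i$, of degree $i$, such that $\Disc$ is, up to a scalar, the product of the eight critical values (counted with multiplicity) of
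\begin{equation}\label{eq:e8}
F(s,t)=s^3+t^5+(f_2t^3+f_8t^2+f_{14}t+f_{20})s+f_{12}t^3+f_{18}t^2+f_{24}t+f_{30}.
\end{equation}
The multiplicity of $\Disc$ at a point is the sum of the Milnor numbers of the affine curve $F=0$.

For the triple $(4,9,12)$, the map $\rho$ kills $f_2$, $f_{12}$, $f_{14}$, $f_{20}$ and $f_{30}$ for reasons of degree. Wherever $\rho(f_{24})=0$, the curve then has Milnor number at least $2$ at the origin. So $\rho(\Disc)$ is not squarefree and $X$ is not normal. The triple $(6,7,12)$ violates (R). The remaining triples are those of Table~\ref{t1}.

\subsection{Symmetric groups}\label{sub:sym}
Let $W=\SG_n$ with $n\ge5$. The elementary symmetric functions $c_2,\dots,c_n$ are fundamental invariants, and $\Disc$ is the discriminant $\Delta$ of
$$F(t)=t^n+c_1t^{n-1}+\dots+c_n,$$
where $c_1=0$. From now on, we often omit $\rho$ from the notation.

A polynomial with a triple root is a singular point of $\Delta=0$, so $\Delta\in(c_{n-2},c_{n-1},c_n)^2$. If $X$ is normal, then the images of $c_{n-2},c_{n-1},c_n$ have no common factor. So the free degrees $a,b,c$ satisfy:
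\begin{itemize}
\item[$(*)$] The monoid $\langle a,b,c\rangle$ contains at least two of $n-2$, $n-1$, $n$, and the monoid generated by any two of $a,b,c$ contains at least one.
\end{itemize}
We have $Y=Y_\Delta$ and $N=\binom n2$. So Lemma~\ref{lem:arith} gives the right half of Table~\ref{t1}.

\subsection{Imprimitive groups}\label{sub:imp}
Let $W=G(m,e,n)$ with $m=de\ge2$, and let $\delta=\gcd(m,n)$. Let $\xi_1,\dots,\xi_n$ be the coordinates on $V$. Define $c_i$ and $\Delta$ as above from $F=\prod_i(t+\xi_i^m)$, and set
$$\sigma=\xi_1\cdots\xi_n,\qquad \phi=\sigma^d,\qquad s=\sigma^{m/\delta},\qquad j=\prod_{i<l}(\xi_i^m-\xi_l^m).$$
Then $(c_1,\dots,c_{n-1},\phi)$ is a family of fundamental invariants, $c_n=\phi^e=s^\delta$, and
$$\CM[V]^{W'}=\CM[c_1,\dots,c_{n-1},\sigma,j]/(j^2-\Delta).$$
The $m$-th Veronese subring is generated by $c_1,\dots,c_{n-1},s,j$. After dividing the degrees by $m$, their weights are $1,\dots,n-1,n/\delta,\binom n2$. If $d$ is odd, then $W^\slv=W'$. If $d$ is even, then $W^\slv/W'$ is generated by the involution $(\sigma,j)\mapsto(-\sigma,-j)$, which sends $s$ to $(-1)^{m/\delta}s$.

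The discriminant of $W$ is $\Delta$ if $d=1$, and $\phi\Delta$ otherwise. Since $\Delta\in(c_n,c_{n-1}^2)$, it lies in $(\phi,c_{n-1})^2$ in both cases. We assume that $X$ is normal, so that
\begin{equation}\label{eq:coprime}
\text{$\rho(\phi)$ and $\rho(c_{n-1})$ are non-zero and coprime.}
\end{equation}

\subsubsection{The case where $mn/e$ is a free degree}\label{sub:I}
The free degrees are $(ma,mb,mn/e)$ with $a<b<n$. By Proposition~\ref{pro:type}, we may assume that $X$ is general, so that $R^W=\CM[x,y,\phi]$. By~\eqref{eq:coprime}, we have $n-1\in\langle a,b\rangle$. There are three possibilities.
\begin{itemize}
\item If $\G=W'$, let $z=s$, of weight $c=n/\delta$. Then $Y=Y_\Delta$ and $N=\binom n2$.
\item If $\G\neq W'$ and $m/\delta$ is odd, let $z=s^2$, of weight $c=2n/\delta$. The invariants are generated by $x,y,z,sj$. So $Y=Y_{z\Delta}$ and $N=\binom n2+c/2$.
\item If $\G\neq W'$ and $m/\delta$ is even, then $Y=\PM(a,b,n/\delta)$ is rational.
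\end{itemize}
In the first two cases, $c$ divides $n$, we have $c_n=z^{n/c}$, and $(*)$ holds. The polynomial $\Delta$ (resp.\ $z\Delta$) is squarefree because $R^\G$ is normal. The solutions in Lemma~\ref{lem:arith} with $n-1\in\langle a,b\rangle$ give the first two parts of Table~\ref{t2}.

\subsubsection{The case where $mn/e$ is not a free degree}\label{sub:II}
The free degrees are $(ma,mb,mc)$ with $a<b<c<n$. By~\eqref{eq:coprime}, the number $\ell=n/e$ is an integer, it lies in $\langle a,b,c\rangle\setminus\{a,b,c\}$, the weights are coprime, and $(*)$ holds. With $\nu=\delta/e$, we get
$$X/W'=\{s^\nu=\phi,\ j^2=\Delta\}\subset\PM\bigl(a,b,c,\ell/\nu,\tbinom n2\bigr).$$

Assume first that $\G\neq W'$ and that $m/\delta$ is even. Then $Y=\{s^\nu=\phi\}$. This is a weighted plane if $\nu=1$, and the type is cyclic if $\nu\ge2$. So we may assume that $Y$ is $X/W'$, or that $\nu$ is even and $Y$ is the quotient of $X/W'$ by $(s,j)\mapsto(-s,-j)$.

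If $\nu=1$, then $Y=Y_\Delta$. Lemma~\ref{lem:arith} leaves $(n;a,b,c)=(4;1,2,3)$, $(7;3,4,6)$ and $(9;3,6,8)$. In each case the condition on $\ell$ forces $\ell=n$, so $e=\delta=1$. This is the last part of Table~\ref{t2}.

Assume now that $\nu\ge2$ and $K_Y\sim0$. Then $d\ge2$, so $\phi\Delta$ is squarefree. The groups of automorphisms $s\mapsto\zeta s$ (with $\zeta^\nu=1$) and $j\mapsto\pm j$ each act faithfully on $Y$. So the Galois cover $Y\to\PM(a,b,c)$ is branched along every component of the reduced curve $B=\{\phi\Delta=0\}$. Hence $K_{\PM(a,b,c)}+\frac12B$ has degree at most $0$.

If $p$ does not divide $n$, then the variable of weight $u$ divides $\phi$. By~\eqref{eq:coprime} it does not divide $c_{n-1}$, so $p$ divides $n-1$. The same holds for $q$ and $r$. Set $\tau(p)=p$ if $p\mid n$, and $\tau(p)=(p+1)/2$ if $p\mid n-1$. Computing degrees as in Appendix~\ref{app:double}, we get
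\begin{equation}\label{eq:tau}
\tbinom n2+\ell/2\le\tau(p)u+\tau(q)v+\tau(r)w.
\end{equation}
Since $\ell\ge\nu\ge2$, this contradicts Lemma~\ref{lem:tau}.

\begin{remark}\label{rem:cyclic}
In a cyclic type, $Y$ is the surface $s^\nu=\phi(x,y,z)$ in $\PM(a,b,c,\ell/\nu)$, and $\phi$ is a general polynomial of weight $\ell$ when $X$ is general. For instance, take $W=G(6e,e,9e)$ and $(a,b,c)=(1,2,3)$. The general $X$ is normal: $\phi\Delta$ is squarefree for $\phi=z^3+y^3z$ and $F=t^n+x^{n-1}t+\phi^e$. Then $Y$ is a quasi-smooth surface of degree $9$ in $\PM(1,2,3,3)$, which is one of Reid's K3 hypersurfaces~\cite{IF}. So the rank of cyclic K3 types is unbounded.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:list}}
By the above and Proposition~\ref{pro:type}, only the following statement remains to be proved. This is done in the next section.
\begin{itemize}
\item[(E)] For each type in the tables, there is a normal $X$ such that $Y$ has rational singularities.
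\end{itemize}

\section{Singularities of $X/\G$}\label{sec:sing}

\subsection{Reductions}
By (S1), statement (E) holds if there is a smooth $X$. This is known for $G_{28}$ and $G_{30}$~\cite[(6.2)]{Sa}, for $G_{29}$ and $G_{31}$~\cite[\S3]{BS2}, and for $E_6$~\cite[Proposition~3.1]{B2}. For $G(m,e,4)$, take a Fermat surface. For $\SG_5$, take $\sum\xi_i=\sum\xi_i^4=0$, which is smooth because five cube roots of unity never add up to $0$.

In all the other cases, $Y=Y_D$ and $D$ depends algebraically on $\rho$. Here $\rho$ runs over $\Lambda$ or, in~\S\ref{sub:I}, over the affine subspace where $\rho(\phi)$ is the third variable. By (S3), it is enough to {\it find one $\rho$, not necessarily surjective, such that $D$ is squarefree and $Y_D$ has rational singularities}. Indeed, the general $\rho$ then has the same properties, and the normality of the general $X$ follows from Lemma~\ref{lem:normal}. This is immediate for $\SG_n$ and $E_8$. For $G(m,e,n)$, we argue as follows.
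\begin{itemize}
\item In~\S\ref{sub:I}, the general $\Delta$ is not divisible by $z$, as one sees from $F=t^n+c_{n-1}t+c_n$ with $0\neq c_{n-1}\in\CM[x,y]$. So $\sigma\Delta$ is squarefree in $\CM[x,y,\sigma]$, and $\phi\Delta$ is squarefree in $\CM[x,y,\phi]$.
\item In~\S\ref{sub:II}, with $n=7$ or $9$, the variable $z$ has weight $n-1$ and the general $\Delta$ contains the monomial $z^n$. The general $\phi$ is squarefree and does not involve $z$. So $\phi\Delta$ is squarefree.
\end{itemize}

We describe $\rho$ by giving the polynomial $F$. Unless otherwise stated, $x,y,z$ have increasing weights. Each $F$ below serves for all the types with the same $n$, the same weights and the same $N$. In particular, the weights $(2,3,5)$ are settled by the case of $\SG_5$.

\subsection{Discriminants}
Let $F\in\CM[x,y,z][t]$ be monic and homogeneous, with $t$ of weight $1$, and let $\Delta$ be its discriminant. For $P\in\CM^3\setminus\{0\}$, let $F_P\in\CM[t]$ be its value at $P$, and write
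$$G=\gcd(F_P,F_P')=\prod_i(t-t_i)^{\mu_i},\qquad \mu=\deg G.$$
Let $\lambda_i$ be the differential at $P$ of $F(t_i)\in\CM[x,y,z]$. Let $T\subset\CM[t]$ be the span of $\partial_xF$, $\partial_yF$, $\partial_zF$ at $P$.

\begin{lemma}\label{lem:disc}
\begin{itemize}
\item[(a)] Up to a non-zero scalar, the Taylor expansion of $\Delta$ at $P$ is $\prod_i\lambda_i^{\mu_i}$ plus terms of order greater than $\mu$.
\item[(b)] Assume that $\mu\le3$ and that $T\to\CM[t]/(h)$ is onto for every divisor $h$ of $G$ of degree at most $2$. Then $\Delta$ is simple at $P$. The second assumption holds if $1,t\in T$.
\item[(c)] If $F_P-t^n$ is non-zero of degree at most $k$, then $\mu\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $P$, and up to a unit, $\Delta$ is the product of the discriminants of the Weierstrass factors
$$(t-t_i)^{\mu_i+1}+\dots+\alpha_i(t-t_i)+\beta_i$$
of $F$. By homogeneity, such a discriminant is a non-zero multiple of $\beta_i^{\mu_i}$ plus terms of higher degree in the coefficients. Since $d\beta_i$ is a non-zero multiple of $\lambda_i$, this gives (a).

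The derivative of $F$ along the $\CM^\times$-orbit is $nF_P-tF_P'$, which is divisible by $G$. This gives (c), and shows that the assumption of (b) also holds on a slice. There, a factor with $\mu_i=1$ gives a smooth branch. If $\mu_i\ge2$, then $\alpha_i,\beta_i$ are local coordinates. Give them the weights $\mu_i$ and $\mu_i+1$. The discriminant of the factor is then a binomial in $\beta_i^{\mu_i}$ and $\alpha_i^{\mu_i+1}$ plus terms of higher weight, so the branch has type $A_2$ or $E_6$. Distinct branches have distinct tangents. Hence the curve is empty, smooth, or of type $A_1$, $A_2$, $D_4$, $D_5$ or $E_6$.
\end{proof}

A polynomial which is simple outside finitely many $\CM^\times$-orbits is squarefree. It is then also simple wherever its multiplicity is at most $2$. We use this freely.

\subsection{The case $D=\Delta$}\label{sub:delta}

\subsubsection*{Weights $(a,n-1,n)$}
Take $F=t^n+x^{(n-k)/a}t^k+yt+z$, where $(n,a,k)$ is one of
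$$(5,1,2),\ (6,4,2),\ (8,6,2),\ (9,3,3),\ (10,6,4),\ (16,12,4),\ (16,10,6).$$
As $1,t\in T$, only the points with $\mu\ge4$ have to be examined. There are none if $k\le3$.

Let $k=4$ and $\mu=4$. Then $x\neq0$, and $G=t^4-\alpha t-\beta$ is proportional to $nF_P-tF'_P$, so $\alpha$ is a non-zero multiple of $y/x$. Moreover, $G$ divides $nt^{n-1}+4xt^3+y$. Modulo $G$, we have
$$t^9\equiv\alpha^2t^3+2\alpha\beta t^2+\beta^2t,\qquad
t^{15}\equiv(\alpha^4+\beta^3)t^3+4\alpha^3\beta t^2+6\alpha^2\beta^2t+3\alpha\beta^3.$$
For $n=10$, this forces $y=0$ and then $x=0$, which is impossible. For $n=16$, it forces $\alpha\beta=0$, then $y=0$ and $4\beta^3=-x$. The four roots of $G$ are then non-zero, so $\Delta$ vanishes to order $4$ in the $y$-direction by Lemma~\ref{lem:disc}(a). So $\Delta=0$ is smooth there in the variables $(x,y^4,z)$.

Let $k=6$. Then $\Delta$ is a cubic polynomial in $z^5$, and it vanishes to order $\mu$ in the $z$-direction. So $\mu\le3$ if $z\neq0$. If $z=0$, then $F_P=t(t^{15}+xt^5+y)$, and $\mu$ is $0$ except on two orbits, where it is $5$. There, $\Delta=0$ is smooth in the variables $(x,y,z^5)$.

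\subsubsection*{Weights $(2,3,6)$ with $n=6$, and $(4,6,9)$ with $n=9$}
Take respectively
$$F=t^6+yt^3+x^2t^2+z\qquad\text{and}\qquad F=t^9+yt^3+x^2t+z.$$
If $x\neq0$, then Lemma~\ref{lem:disc}(b) applies. (In the first case, $T$ is spanned by $1,t^2,t^3$, so it maps onto $\CM[t]/(h)$ unless $h=t^2$, and $t^2$ does not divide $G$.) If $x=0$, there are two orbits of zeros of $\Delta$. On the first, $z=0$ and the multiplicity is $\mu=2$. On the second, $F_P$ has three non-zero double roots. By Lemma~\ref{lem:disc}(a), applied with $x^2$ as a variable, $\Delta$ vanishes there to order $6$ in the $x$-direction. So its multiplicity is at most $2$ in the variables $(x^3,y,z)$. Hence $\Delta$ is simple everywhere in these variables.

\subsubsection*{Weights $(6,7,9)$ with $n=9$}
Take $F=t^9+xt^3+yt^2+z$. Lemma~\ref{lem:disc}(b) applies unless $t^2$ divides $G$. In that case $y=z=0$, and the multiplicity is $\mu=2$.

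\subsubsection*{Weights $(3,6,8)$ with $n=9$}
Take $F=t^9+yt^3+zt+x^3$. If $x\neq0$, then Lemma~\ref{lem:disc}(b) applies. If $x=0$ and $z\neq0$, then $G$ is prime to $t$ and divides $6yt^3+8zt$. So $\Delta$ vanishes to order $\mu\le2$ in the $z$-direction. At $x=z=0$, the polynomial $\Delta(0,y,z)=z^2\operatorname{disc}(t^8+yt^2+z)$ has order $3$ in $z$. So $\Delta=0$ is smooth there in the variables $(x,y,z^3)$.

\subsubsection*{Weights $(3,4,6)$ with $n=7$}
Take $F=t^7+yt^3+zt+xy$. If $y\neq0$, then Lemma~\ref{lem:disc}(b) applies. If $y=0$, then $\Delta$ vanishes only for $z=0$. There, its leading term is a non-zero multiple of $y^6$, so its multiplicity is at most $2$ in the variables $(x,y^3,z)$.

\subsubsection*{Weights $(3,6,8)$ with $n=8$}
Take $F=t^8+xt^5+yt^2+z$. Considering weights modulo $3$, we see that $\Delta=zQ(z^3)$, where $Q\in\CM[x,y][Z]$ has degree $2$ and constant leading coefficient. At $(1,0,0)$ we have $\mu=4$, so $Q$ has distinct roots there. At $(0,1,0)$ we have $\mu=1$, so $Q(0)\neq0$ there. Hence $\Delta$ and $ZQ(Z)$ are squarefree.

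Using the generators $x$, $y$, $Z=z^3$, $zj$ of the third Veronese subring, we get $Y_\Delta\simeq Y_{ZQ(Z)}$. At a point of multiplicity at least $3$, the cubic $ZQ(Z)$ would have the triple root $0$. Then $\mu=7$, so $F_P=t^8$ and $P=0$. Thus $ZQ(Z)$ is simple everywhere.

\begin{remark}\label{rem:16}
For each of the two types of $\SG_{16}$, there is only one surface $X$, and it is given by the polynomial $F$ above. It has points $[v]$ where $W_v$ has rank $\mu=4$ or $5$. The tangent space of the cone $\hat X$ at $v$ contains $\CM v\oplus\ker d_v\pi$. So $X$ has embedding dimension at least $4$ at $[v]$, and this singularity is not ADE.
\end{remark}

\subsection{The case $D=z\Delta$}
Here $n=6$. It is enough to check that $\Delta$ is simple where $z\neq0$, and that $\Delta(x,y,0)$ has only zeros of order at most $2$ outside the origin. Indeed, at a point with $z=0$, the curve $z\Delta=0$ then has multiplicity at most $2$, or multiplicity $3$ and at least two tangents. Note that $\Delta(x,y,0)=c_5^2\operatorname{disc}(F/t)$, evaluated at $z=0$.

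For $(a,b,c)=(4,5,2)$ and $(2,5,6)$, take $F=t^6+xt^2+yt+z^3$ and $F=t^6+x^2t^2+yt+z$. Lemma~\ref{lem:disc}(b) applies if $z\neq0$. Moreover, $\Delta(x,y,0)$ is $y^2(256x^5+3125y^4)$ in the first case and $y^2(256x^{10}+3125y^4)$ in the second.

For $(a,b,c)=(2,3,6)$, take $\rho$ general and use the variables $(x^3,y,z)$. By~\S\ref{sub:delta}, and since ADE singularities deform to ADE singularities, $\Delta$ is simple everywhere. For reasons of weight, $c_5$ is a multiple of $xy$, and $\operatorname{disc}(F/t)=xC(x^3,y^2)$ for a binary cubic form $C$. For $F/t=(t^2+x)(t^3+y)$, the form $C$ is proportional to $y^2(x^3+y^2)^2$. For $F/t=t^5+x^2t$, it is proportional to $x^9$. So the general $C$ has no triple factor and is prime to $xy$. Hence $x^3y^2C$ has only zeros of order at most $2$ in the variables $(x^3,y)$.

\subsection{Type $E_8$}
We specialize~\eqref{eq:e8}, and $D$ is the product of the critical values of $F$.

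\subsubsection*{Weights $(4,10,15)$}
Take $F=s^3+ys+t^5+x^3t+z$. After rescaling $x$ and $y$,
$$D=\bigl((z+\eta)^4-x^{15}\bigr)\bigl((z-\eta)^4-x^{15}\bigr),\qquad\text{where }\eta^2=y^3.$$
This polynomial is squarefree and quadratic in $x^{15}$, so its multiplicity is at most $2$ where $x\neq0$. At a zero with $x=0$, we have $\eta\neq0$ and exactly one factor vanishes. So the singularity has type $E_6$ in the variables $(x^5,y,z)$.

\subsubsection*{Weights $(9,10,12)$}
Take $F=s^3+ys+t^5+xt^2+zt$. Then $D$ is proportional to $\prod_i(4y^3+27w_i^2)$, where $w_1,\dots,w_4$ are the roots of
$$\operatorname{disc}(t^5+xt^2+zt+w)=3125w^4+2250x^2zw^2+(108x^5-1600xz^3)w+256z^5-27x^4z^2.$$
The $w_i^2$ are distinct at $(x,z)=(1,0)$ and non-zero at $(0,1)$, so $D$ is squarefree. If $x=z=0$, then $D\neq0$. It is therefore enough to show that no three of the $w_i^2$ coincide when $(x,z)\neq(0,0)$, for then $D$ has multiplicity at most $2$ in the variables $(x,y^3,z)$.

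By Lemma~\ref{lem:disc}(a) and (c), no three of the $w_i$ coincide. Since $\sum w_i=0$, the only possibility left is that the quartic is $3125(w^2-w_1^2)^2$ with $w_1\neq0$. The coefficient of $w^2$ then gives $xz\neq0$. The coefficient of $w$ gives $27x^4=400z^3$, while the constant term gives $27x^4=16z^3$. This is a contradiction.

\subsubsection*{Weights $(7,10,15)$}
Take $F=s^3+t^5+xts+ys+z$. For $x=1$, the critical points are given by $s=-5t^4$ and $75t^8+t+y=0$. So $D(1,y,z)$ is, up to a scalar, the resultant defining the curve
$$t\longmapsto(y,z)=(-75t^8-t,\ -250t^{12}-t^5).$$
The slope $dz/dy$ is $5t^4$, and $t$ is determined by $t^4$ and $y$. So the parametrization is birational, and distinct branches through a point have distinct tangents. As $D$ is monic in $z$, it is irreducible. Each branch has multiplicity at most $2$, because $dy/dt$ has simple roots. The origin comes only from $t=0$, and is a smooth point.

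The polynomial $D$ has degree at most $3$ in $x^5$. Being irreducible, it does not vanish identically on any line $(y,z)=\text{constant}\neq(0,0)$. So its multiplicity is at most $3$ where $x\neq0$, and $D$ is simple there.

At a zero of $D$ with $x=0$, the cubic $s^3+ys+z$ has a double root $s_0\neq0$. Keep $y,z$ fixed and let $x$ vary. The four critical points near $(s_0,0)$ satisfy $5t^4=-xs$ and $s-s_0=O(x^{5/4})$. Their critical values are $\frac45xts+O(x^{5/2})$, of order $5/4$ in $x$. The other four critical values do not tend to $0$. So $D$ has order $5$ in $x$, and $D=0$ is smooth in the variables $(x^5,y,z)$.

\medskip

This completes the proof of (E), and so of Theorems~\ref{theo:list} and~\ref{theo:main}.\qed

\section{Complement: quotients birational to K3 surfaces}\label{sec:bir}

\begin{theorem}\label{theo:bir}
Assume that $W$ is one of $G_{28},\dots,G_{37}$, that $X$ is normal, and that $Y$ has rational singularities (for instance, $X$ has ADE singularities). Then $Y$ is birational to a K3 surface if and only if $h^0(K_Y)=1$. This happens if and only if the type is in Table~\ref{t1} or Table~\ref{t3}.
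\end{theorem}

\begin{table}[ht]
$$\begin{array}{|c|c|c|c|c|c|}
\hline
W&\text{free degrees}&\mathbf u&\mathbf b_1&\mathbf b_2&\\
\hline
G_{29}&4\cdot(1,3,5)&(2,1,1)&(-3,1,0)&(-5,0,1)&\mathrm T\\
G_{31}&4\cdot(2,5,6)&(2,1,1)&(-3,0,1)&(-5,2,0)&\mathrm T\\
G_{34}&6\cdot(3,5,7)&(3,1,1)&(1,-2,1)&(4,-1,-1)&\mathrm Q\\
&6\cdot(4,5,7)&(1,2,1)&(-1,-2,2)&(3,-1,-1)&\mathrm Q\\
\mathrm W(E_6)&(5,6,8)&(2,3,1)&(-2,-1,2)&(-2,3,-1)&\mathrm T\\
&(5,6,9)&(3,2,1)&(3,-1,-1)&(0,3,-2)&\mathrm Q\\
&(5,8,9)&(2,1,2)&(2,1,-2)&(3,-3,1)&\mathrm Q\\
\mathrm W(E_8)&2\cdot(6,7,15)&(4,3,1)&(5,0,-2)&(-1,3,-1)&\mathrm T\\
&2\cdot(6,9,10)&(2,2,3)&(3,-2,0)&(-2,-2,3)&\mathrm T\\
&2\cdot(7,9,12)&(3,3,1)&(3,-1,-1)&(0,4,-3)&\mathrm Q\\
&2\cdot(7,9,15)&(3,1,2)&(3,1,-2)&(3,-4,1)&\mathrm Q\\
&2\cdot(7,12,15)&(3,2,1)&(3,2,-3)&(3,-3,1)&\mathrm Q\\
\hline
\end{array}$$
\caption{Types with $h^0(K_Y)=1$ and $K_Y\not\sim0$}\label{t3}
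\end{table}

\begin{proof}
A resolution of $Y$ has irregularity $0$ and geometric genus $h^0(K_Y)$, so the condition is necessary. By~\S\ref{sub:exc}, we may assume that $Y=Y_D$. Then $h^0(K_Y)$ is the number of monomials of weight $N-a-b-c$. This is also the number of triples $\mathbf u$ of positive integers with $u_1a+u_2b+u_3c=N$. Going through the coprime triples of~\S\ref{sub:exc}, one finds that this number is $1$ exactly for the solutions of (K) and for the triples of Table~\ref{t3}. In the first case, $Y$ is a K3 surface by Proposition~\ref{pro:type}(a), so the type is in Table~\ref{t1}.

In the second case, write $\mathbf x=(x,y,z)$. The vectors $\mathbf b_1,\mathbf b_2$ form a basis of the lattice of exponents of weight $0$, because their cross product is $\pm(a,b,c)$. So $\psi=D/\mathbf x^{2\mathbf u}$ is a Laurent polynomial in $\mathbf x^{\mathbf b_1}$ and $\mathbf x^{\mathbf b_2}$. Its exponents $(i,l)$ satisfy the three inequalities $2\mathbf u+i\mathbf b_1+l\mathbf b_2\ge0$. For integers $i,l$, these imply, according to the last column,
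$$\text{(T)}\quad i\ge-2,\ l\ge-2,\ i+l\le2,\qquad\text{or}\qquad\text{(Q)}\quad|i|\le2,\ |l|\le2.$$
The function field of $Y$ is obtained by adjoining $\sqrt\psi$. So $Y$ is birational to a double cover of $\PM^2$ given by a sextic, or to a double cover of $\PM^1\times\PM^1$ given by a form of bidegree $(4,4)$. Such a cover has trivial dualizing sheaf, so its resolution has Kodaira dimension at most $0$. As the geometric genus is $1$ and the irregularity is $0$, the minimal model is a K3 surface.
\end{proof}

The first line of Table~\ref{t3} is the pencil of $G_{29}$-invariant octics. Its general member is smooth~\cite[\S2 and \S4]{B1}, so the theorem applies to it. We have not checked whether the hypothesis on the singularities holds for the other eleven lines.

\appendix

\section{Double covers of weighted projective spaces}\label{app:double}

Let $\PM=\PM(a_0,\dots,a_k)$ with $k\ge2$ and $\gcd(a_0,\dots,a_k)=1$. Let $q_i=\gcd(a_l:l\neq i)$, and let $E_i$ be the prime divisor $x_i=0$. The order along $E_i$ of a rational function on $\PM$ is its $x_i$-adic valuation divided by $q_i$. We give $E_i$ the degree $q_ia_i$, and any other prime divisor the weight of its equation. Then principal divisors have degree $0$. The invariant volume form $\Omega$ of the torus of $\PM$ has divisor $K_\PM=-\sum E_i$.

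\begin{lemma}\label{lem:double}
Let $D$ be squarefree of weight $2N>0$, and let $Y=\{j^2=D\}\subset\PM(a_0,\dots,a_k,N)$.
\begin{itemize}
\item[(a)] We have $K_Y\sim0$ if and only if $N=\sum\theta_N(q_i)a_i$.
\item[(b)] If $k=2$, $K_Y\sim0$ and $q_0a_0>2(q_1a_1+q_2a_2)$, then $Y$ is covered by rational curves.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a Laurent monomial $\prod x_i^{u_i}$ of weight $N$, and let $\psi=D/\prod x_i^{2u_i}$. The normal variety $Y$ is the double cover $\varpi:Y\to\PM$ defined by $\sqrt\psi$. Let $B$ be its reduced branch divisor. Let $\epsilon_i\in\{0,1\}$ be the $x_i$-adic valuation of $D$. The coefficient $\beta_i\in\{0,1\}$ of $E_i$ in $B$ is the parity of the integer $(\epsilon_i-2u_i)/q_i$.

Note that $q_i$ divides $u_i$ if and only if it divides $N$. If $\epsilon_i=0$, then either $q_i\mid N$ and $\beta_i=0$, or $q_i\nmid N$, $q_i$ is even and $\beta_i=1$. If $\epsilon_i=1$, then $q_i$ is odd and prime to $N$, and $\beta_i=1$. In all cases,
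$$2\theta_N(q_i)=(2-\beta_i)q_i+\epsilon_i.$$
It follows that
$$\deg(2K_\PM+B)=2N-\sum\epsilon_ia_i+\sum(\beta_i-2)q_ia_i=2N-2\sum\theta_N(q_i)a_i.$$
Since $2K_Y\sim\varpi^*(2K_\PM+B)$, the condition is necessary. If it holds, we may take $u_i=\theta_N(q_i)$. Then $\psi$ has divisor $B-2\sum E_i$, and the form $\varpi^*\Omega/\sqrt\psi$ has divisor $0$.

(b) The divisor $B$ is defined by a polynomial in the $X_i=x_i^{q_i}$, of weight $2\sum q_ia_i<3q_0a_0$. So this polynomial has degree at most $2$ in $X_0$. Fix general values of $X_1$ and $X_2$. The induced double cover of the $X_0$-line has at most three branch points, including infinity, so its components are rational.
\end{proof}

\section{Arithmetic of the weights}

We keep the notation $u,v,w,p,q,r$ of Section~\ref{sec:k3}, and write $\theta=\theta_N$. The integers $p,q,r$ are pairwise coprime.

\begin{lemma}\label{lem:arith}
Let $n\ge4$ and $\gcd(a,b,c)=1$. Assume one of the following:
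\begin{itemize}
\item[(i)] $a<b<c\le n$ and $N=\binom n2$;
\item[(ii)] $a<b<n$, $c$ divides $n$, and the integer $N$ is $\binom n2$ or $\binom n2+c/2$.
\end{itemize}
Then the solutions of {\rm(K)}, {\rm(R)} and $(*)$ with $N=\binom n2$ are, up to the order of the weights,
$$\begin{array}{ll}
n=4:\ (1,2,2),\ (1,2,3);&n=8:\ (3,6,8),\ (6,7,8);\\
n=5:\ (1,4,5),\ (2,3,5);&n=9:\ (3,6,8),\ (3,8,9),\ (4,6,9),\ (6,7,9);\\
n=6:\ (2,3,6),\ (4,5,6);&n=10:\ (6,9,10);\\
n=7:\ (3,4,6);&n=16:\ (10,15,16),\ (12,15,16).
\end{array}$$
Those with $N=\binom n2+c/2$ are $(a,b,c)=(1,2,4)$, $(1,3,4)$, $(2,3,2)$ for $n=4$, and $(2,3,6)$, $(2,5,6)$, $(4,5,2)$ for $n=6$.
\end{lemma}

\begin{proof}
The listed triples are solutions. For the converse, note that the weights are at most $n$, that a repeated weight is a proper divisor of $n$, and that a weight equal to $n$ must be $c$. By (K) and (R),
\begin{equation}\label{eq:bound}
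\tbinom n2\le N\le pu+qv+rw\le3(qv+rw).
\end{equation}
For small $n$, the possible values of $N$ are:
$$\begin{array}{c|cccccccc}
n&4&5&6&7&8&9&10&11\\
\hline
N&6,7,8&10&15,16,18&21&28,29,30,32&36&45,46,50&55
\end{array}$$
Below, triples are written in the order $(u,v,w)$.

\medskip\noindent$\bullet$ {\it The case $q=1$ and $\theta(p)=1$.}
Then $N=u+v+w\le3n-3$, so $n\le6$. We get $(1,2,3)$, $(3,2,2)$, $(1,3,4)$ for $N=6,7,8$ respectively, $(1,4,5)$ and $(2,3,5)$ for $N=10$, and $(5,4,6)$ for $N=15$.

\medskip\noindent$\bullet$ {\it The case $q=1$, $p=2$ and $N$ even.}
Then $u$ is odd and $N=2u+v+w\le4n-4$, so $n\le8$. We get $(1,2,2)$, $(1,2,4)$, $(5,2,4)$, $(5,2,6)$, $(7,6,8)$ for $N=6,8,16,18,28$ respectively.

\medskip\noindent$\bullet$ {\it The case $q=1$ and $p\ge3$.}
If $v=w=p$, then $n\ge2p$, and~\eqref{eq:bound} gives $p=3$ and $n=6$. Then $N=15$ and $u=3$, which is impossible. So we may assume that $v\le w-3$, and~\eqref{eq:bound} gives $w\le11$. Hence $(v,w)$ is $(3,6)$, $(3,9)$, $(6,9)$, $(4,8)$ or $(5,10)$. As $u$ is prime to $vw$, condition (R) gives $u\le5,8,7,5,3$ respectively.

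For $(3,6)$, we get $N\in\{11,12,19,24\}$, and for $(5,10)$ we get $N\le30$. Both are impossible. For $(4,8)$, we get $n=8$ and $u=5$, which violates $(*)$. The two other pairs give $(8,3,9)$ and $(7,6,9)$, with $n=9$.

\medskip\noindent$\bullet$ {\it The case $q=2$.}
Then $r=1$, $p$ is odd, $u$ is even and prime to $p$, $v$ is an odd multiple of $p$, and $2p$ divides $w$. By~\eqref{eq:bound}, $N<9n$, so $n\le18$. If $p=3$, then $N<6n$, so $n\le12$; then $N\le60$, so $n\le11$. If $p\ge7$, then $(v,w)=(p,2p)$, which contradicts~\eqref{eq:bound}. So $(v,w)$ is $(3,6)$, $(9,6)$, $(5,10)$ or $(15,10)$.

Compare $N=\theta(p)u+\theta(2)v+w$ with the possible values of $N$.
\begin{itemize}
\item[-] For $(3,6)$, we have $u\le8$. We get $u=2$ with $N=15$ or $18$, $u=4$ with $N=21$, and $u=8$ with $N=28$ or $36$.
\item[-] For $(9,6)$, we get $u=4$ with $N=36$, and $u=10$ with $N=45$.
\item[-] For $(5,10)$, we have $u\le8$. We get $(n,u)=(10,6)$ or $(11,8)$, and both violate $(*)$.
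\item[-] For $(15,10)$, we have $u\le16$ and $N\le120$, so $n$ is $15$ or $16$. In both cases (K) gives $u=16$, so $n=16$.
\end{itemize}

\medskip\noindent$\bullet$ {\it The case $q\ge3$.}
By~\eqref{eq:bound}, we have $pq\le w\le n\le2(p+q+r)$. So $(p,q,r)$ is one of
$$(4,3,1),\ (5,3,1),\ (7,3,1),\ (8,3,1),\ (5,3,2),\ (7,3,2),\ (5,4,1),\ (5,4,3),\ (7,4,3),$$
and $w=pq$. Now $u\le n$ is a multiple of $qr$ prime to $p$, and $v\le n$ is a multiple of $pr$ prime to $q$. The inequality $\binom n2\le pu+qv+rw$ leaves only
$$(9,8,12)\text{ for }n=12,\quad(12,10,15)\text{ for }n=15,16,\quad(18,14,21)\text{ for }n=21,$$
and $(15,16,12)$ for $n=16$, $N=120$. For the first three triples, $\langle u,v\rangle$ contains none of $n-2,n-1,n$, so $(*)$ fails.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $n\ge4$, and let $u,v,w$ be distinct, coprime and smaller than $n$. Assume that each of $p,q,r$ divides $n$ or $n-1$. Then~\eqref{eq:tau} fails for every integer $\ell\ge2$ not in $\{u,v,w\}$.
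\end{lemma}

\begin{proof}
Assume that~\eqref{eq:tau} holds. Let $M$ be its right-hand side, and let $\Theta=2(\tau(p)+\tau(q)+\tau(r))$. Then $M\ge\binom n2+1$, and so $n<\Theta$.

If $p=1$, then $M\le3n-6\le\binom n2$, a contradiction.

If $p\ge2$ and $q=1$, then $n>2p$, so $n<\Theta$ gives $(p,n)=(2,5)$, $(2,6)$, $(3,7)$ or $(3,9)$. Then $\{v,w\}=\{p,2p\}$, and $M\le21/2$, $16$, $19$, $30$ respectively. This leaves only $n=6$ and $\ell=2$. But then $\ell$ is one of the weights.

Assume that $q\ge2$, so that $pq<n$. If $p$ and $q$ both divide $n$, then $n\ge2pq\ge\Theta$, which is impossible. If $p\mid n$ and $q\mid n-1$, then $p(q+1)\le n\le2p+q+2r$. If $p\mid n-1$, then $pq+1\le n\le p+2q+2r$. In both cases $(p-2)(q-1)\le2r+1$, so $(p,q,r)$ is $(3,2,1)$ or $(5,2,1)$. Now $pq<n<\Theta$ forces $p=3$ and $n\in\{7,9\}$. So $(v,w)=(3,6)$, and $M\le37/2$ or $M\le69/2$ respectively. Both bounds are smaller than $\binom n2$.
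\end{proof}

\end{document}
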